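\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{stmaryrd}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dv}{\operatorname{div}_\mu}

\begin{document}

\title[A short proof of twisted intertwining relations]{A short proof of the
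twisted intertwining relations for diffusions in manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We derive the twisted intertwining relation and the generalized Brascamp-Lieb
inequality of \cite{Hug} from a single cut-off lemma. The intertwining is
obtained for every twist, with no bound on the twisted potential, and the
inequality requires only that its weight be positive definite. An example is
given in the hyperbolic plane.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Section1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The purpose of this note is to simplify the proof of the intertwining theorem
of Huguet \cite{Hug}, and of the functional inequalities that go with it. They
concern the diffusion operator
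\[
Lf=\Delta f-\langle\nabla V,\nabla f\rangle
\]
on a complete Riemannian manifold. An intertwining relation expresses the
derivative of the semigroup $\BP$ generated by $L$ through a second semigroup,
which acts on $1$-forms. Inserting a weight, or twist, in front of the
derivative leads to inequalities that go beyond those of Brascamp and Lieb
\cite{BL} and of Bakry and \'Emery \cite{BE}. This method was developed for
birth-death processes in \cite{ChJ}, on the line in \cite{BJ}, and in $\R^n$ in
\cite{ABJ}. Huguet carried it over to manifolds and to non-symmetric twists. His
main result, \cite[Theorem 7.1]{Hug}, is the intertwining relation under a lower
bound on a twisted potential. Its main application, \cite[Theorem 7.3]{Hug}, is
a generalized Brascamp-Lieb inequality.

For the generators there is no difficulty: $dL=L^Wd$, where $L^W$ is the
weighted Hodge Laplacian. To reach the semigroups, \cite{ABJ} and \cite{Hug}
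prove uniqueness for an $L^2$ Cauchy problem by the energy method of \cite{Li}.
They split the twisted generator into a differential part and a potential, and
estimate the two separately. Their hypotheses, and most of their computations,
come from this splitting. But the twisted generator is unitarily equivalent to
$L^W$, which is non-positive whatever the curvature. If it is left in one piece,
the energy method takes a few lines and needs no hypothesis. The same cut-off
lemma then gives the Brascamp-Lieb inequality. We do not have to invert an
operator on forms, compare inverses, or treat separately the case without a
spectral gap.

Several earlier works are close to ours. The untwisted relation is known on
every complete manifold: see X.-M. Li \cite[Proposition 2.3.1]{LiXM}, Driver and
Thalmaier \cite{DT}, and the account in \cite[Section 2]{BG}. The twisted
relation can be deduced from it by conjugation, so we claim no novelty for that
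statement. The proof in \cite{LiXM} applies the functional calculus to the
Hodge-Dirac operator, which must first be shown to be self-adjoint. Ours uses
neither this operator nor any theorem of essential self-adjointness. Our cut-off
lemma rests on the IMS localization identity \cite{CFKS}, used in the manner of
Gaffney \cite{Gaf} and Strichartz \cite{Stri}. The duality step in the
Brascamp-Lieb inequality is H\"ormander's $L^2$ method \cite{Hor}, in the form of
\cite[Lemma 2.1]{BJ2}. It was applied to symmetric twists in $\R^n$ in the second
proof of \cite[Theorem 3.1]{ABJ}, and to diagonal twists on compact domains in
\cite{BJ2}. Finally, we complete the same square as \cite[Section 7]{Hug}, but in
untwisted variables, where it becomes Legendre's classical Riccati device from
the calculus of variations.

The note is organized as follows. Section \ref{Section2} lists the textbook
facts that we use, and Section \ref{Section3} introduces the twists. Section
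\ref{Section4} contains the cut-off lemma and Theorem \ref{T:inter}, which
implies Theorems 6.2 and 7.1 of \cite{Hug}. In Section \ref{Section5} we prove
Theorem \ref{T:BL}, which implies Theorems 6.3 and 7.3 of \cite{Hug}, and we
deduce the spectral gap bounds. Section \ref{Section6}, which is not needed for
the proofs, treats a measure for which scalar twists fail.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semigroups and commutation}\label{Section2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a connected complete Riemannian manifold without boundary, let
$V\in\CC^\infty(M)$, and let $\mu$ be the measure with density $e^{-V}$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(\mu)$, for functions and tensors alike. A \emph{test} function or form is a
smooth one with compact support. By completeness, there are test functions
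$\phi_n$ such that
\begin{equation}\label{E:cutoff}
0\leq\phi_n\leq1,\qquad \phi_n\to1\ \text{pointwise},\qquad
\|d\phi_n\|_\infty\to0 .
\end{equation}

Indices refer to a local orthonormal frame $(e_i)$ and are summed when repeated.
If $K$ is a $1$-form with values in a tensor bundle, we put $K_i=K(e_i)$ and
$\dv K=(\nabla_iK)(e_i)-K(\nabla V)$. The operator $L^\sslash=\dv\nabla$ extends
$L$ to tensors. On $1$-forms, set
\[
L^W=L^\sslash-\MM,\qquad \MM=\Ric+\nabla^2V .
\]
For a test $1$-form $\alpha$ and a smooth $1$-form $\beta$, integration by parts
gives
\begin{equation}\label{E:ipp}
\EE(\alpha,\beta):=\int_M\big(\langle\nabla\alpha,\nabla\beta\rangle
+\langle\MM\alpha,\beta\rangle\big)\,d\mu=-(\alpha,L^W\beta).
\end{equation}
Let $\delta$ be the formal adjoint of $d$ with respect to $\mu$, so that
$L=-\delta d$. The weighted Weitzenb\"ock formula reads
$L^W=-(d\delta+\delta d)$. (It follows from the unweighted one: the weight adds
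the interior product $\iota_{\nabla V}$ to $\delta$, and
$d\iota_{\nabla V}+\iota_{\nabla V}d=\nabla_{\nabla V}+\nabla^2V$ on $1$-forms by
Cartan's formula.) Hence, for smooth functions $f$ and test $1$-forms $\alpha$,
\begin{equation}\label{E:hodge}
dLf=L^Wdf,\qquad \EE(\alpha,\alpha)=\|d\alpha\|^2+\|\delta\alpha\|^2\geq0 .
\end{equation}

Thus $L$ and $L^W$ are symmetric and non-positive on test functions and test
forms. We keep the same letters for their Friedrichs extensions \cite{RS}, and
put $\BP_t=e^{tL}$ and $\BQ_t=e^{tL^W}$. As is classical, $\BP$ is the transition
semigroup of the diffusion with generator $L$, killed at its explosion time (see
\cite[Section 2]{BG}). We use three standard facts.

\begin{enumerate}
\item[(a)] For $H=L$ or $L^W$, the space $\DD_H=\bigcap_k\Dom(H^k)$ contains the
test functions, respectively the test forms, and is stable under $H$ and
$e^{tH}$. Its elements are smooth, by interior elliptic regularity, and $H$ acts
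on them as a differential operator. For $u\in\DD_H$, the map $t\mapsto e^{tH}u$
is differentiable for the graph norm of $H$, with derivative $He^{tH}u$.
\item[(b)] For $u,v\in\Dom(L)$, we have $du,dv\in L^2(\mu)$ and
$(du,dv)=-(Lu,v)$. In particular, $d:\Dom(L)\to L^2(\mu)$ is continuous for the
graph norm.
\item[(c)] As $t\to\infty$, $\BP_tf$ converges in $L^2(\mu)$ to the orthogonal
projection of $f$ on $\ker L$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted semigroups and potentials}\label{Section3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow the notation of \cite{Hug}. A \emph{twist} is a smooth section $B$ of
$\GL(TM)$, and $B^*$ is its dual, acting on $T^*M$. The twisted generator
\[
L^{W,B}=(B^*)^{-1}L^WB^*
\]
acts in the space $L^2(B,\mu)$ of $1$-forms with norm $\|B^*\alpha\|$. The map
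$B^*$ is unitary from $L^2(B,\mu)$ onto $L^2(\mu)$ and sends test forms onto test
forms. So the $L^2$ semigroup generated by $L^{W,B}$ is
\begin{equation}\label{E:conj}
\BQ^B_t=(B^*)^{-1}\BQ_tB^* .
\end{equation}
This is the semigroup of \cite[Sections 6 and 7]{Hug}: the self-adjoint extension
used there is the only one, so it is the Friedrichs extension. We are not
concerned with the stochastic representation of $\BQ^B$.

Denote by the exponents $t$ and $s$ the transpose and the symmetric part of an
endomorphism of $T^*M$. With $K=(\nabla B^*)(B^*)^{-1}$, define
\begin{gather*}
M_B=(B^*)^{-1}\big(\MM B^*-L^\sslash(B^*)\big),\qquad
\BB=K^t-K,\qquad N_B=\tfrac14\BB_i^t\BB_i,\\
R_B=\big(B^*M_B(B^*)^{-1}\big)^s-N_B .
\end{gather*}
Theorems 7.1 and 7.3 of \cite{Hug} both assume that
\begin{equation}\label{E:hyp}
R_B-\varepsilon N_B\ \text{is uniformly bounded from below, for some }
\varepsilon>0 .
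\end{equation}
We shall not need this assumption. The potential $R_B$ enters only in Section
\ref{Section5}, through the following expression. For a smooth $1$-form $S$ with
values in the symmetric endomorphisms of $T^*M$, put
\begin{equation}\label{E:riccati}
R(S)=\MM-\dv S-S_iS_i .
\end{equation}

\begin{prop}\label{P:riccati}
For every twist $B$, we have $R_B=R(S)$ with $S=K^s$.
\end{prop}

\begin{proof}
Taking the divergence of $\nabla B^*=KB^*$ gives
$L^\sslash(B^*)=(\dv K+K_iK_i)B^*$, that is,
\begin{equation}\label{E:MB}
B^*M_B(B^*)^{-1}=\MM-\dv K-K_iK_i .
\end{equation}
Write $K=S+A$, where $A=-\BB/2$ is skew-symmetric. Then $(\dv K)^s=\dv S$ and
$(K_iK_i)^s=S_iS_i+A_iA_i=S_iS_i-N_B$. The symmetric part of \eqref{E:MB} is
therefore $R(S)+N_B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intertwining: arbitrary twists}\label{Section4}
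%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next lemma extends a lower bound on $-L^W$ from test forms to square
integrable forms. It is the only place where completeness is used.

\begin{lemme}\label{L:cutoff}
Let $R$ be a continuous field of non-negative symmetric endomorphisms of $T^*M$
such that $\int_M\langle R\alpha,\alpha\rangle\,d\mu\leq\EE(\alpha,\alpha)$ for
all test $1$-forms $\alpha$. Then every smooth $1$-form $\omega$ with
$\omega\in L^2(\mu)$ and $L^W\omega\in L^2(\mu)$ satisfies
\[
\int_M\langle R\omega,\omega\rangle\,d\mu\leq-(\omega,L^W\omega).
\]
By \eqref{E:hodge}, the choice $R=0$ is always allowed.
\end{lemme}

\begin{proof}
For a test function $\phi$, the Leibniz rule gives
\[
|\nabla(\phi\omega)|^2
=\langle\nabla(\phi^2\omega),\nabla\omega\rangle+|d\phi|^2|\omega|^2 .
\]
Add $\phi^2\langle\MM\omega,\omega\rangle$ to both sides and integrate. By the
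hypothesis and \eqref{E:ipp},
\[
\int_M\phi^2\langle R\omega,\omega\rangle\,d\mu
\leq\EE(\phi\omega,\phi\omega)
=-(\phi^2\omega,L^W\omega)+\int_M|d\phi|^2|\omega|^2\,d\mu .
\]
Take $\phi=\phi_n$ from \eqref{E:cutoff} and let $n\to\infty$, using Fatou's lemma
on the left and dominated convergence on the right.
\end{proof}

\begin{theo}[Twisted intertwining]\label{T:inter}
For every twist $B$, every $f\in\CC_c^\infty(M)$ and every $t\geq0$,
\[
(B^*)^{-1}d\BP_tf=\BQ^B_t\big((B^*)^{-1}df\big).
\]
\end{theo}

\begin{proof}
By \eqref{E:conj}, we have to show that $\omega_t=d\BP_tf-\BQ_tdf$ vanishes. By (a)
and (b), each $\omega_t$ is smooth and $t\mapsto\omega_t$ is differentiable in
$L^2(\mu)$. By \eqref{E:hodge}, its derivative is
$dL\BP_tf-L^W\BQ_tdf=L^W\omega_t$, which is therefore in $L^2(\mu)$. Lemma
\ref{L:cutoff} with $R=0$ gives
\[
\frac{d}{dt}\|\omega_t\|^2=2(\omega_t,L^W\omega_t)\leq0 .
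\]
Since $\omega_0=0$, we get $\omega_t=0$ for all $t\geq0$.
\end{proof}

The lemma also reproves the uniqueness of the self-adjoint extension mentioned
after \eqref{E:conj}. Indeed, if $\omega\in L^2(\mu)$ is orthogonal to
$(1-L^W)\alpha$ for all test forms $\alpha$, then $\omega$ is smooth and
$L^W\omega=\omega$, so that $\|\omega\|^2\leq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brascamp-Lieb and Poincar\'e inequalities}\label{Section5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\mu$ is a probability measure. Ergodicity need not be assumed.

\begin{theo}[Generalized Brascamp-Lieb inequality]\label{T:BL}
Let $R=R_B$ for some twist $B$ or, more generally, let $R=R(S)$ be of the form
\eqref{E:riccati}. If $R$ is positive definite at every point, then for all
$f\in\CC_c^\infty(M)$,
\[
\Var_\mu(f)\leq\int_M\langle R^{-1}df,df\rangle\,d\mu .
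\]
\end{theo}

We first check the hypothesis of Lemma \ref{L:cutoff}.

\begin{lemme}\label{L:square}
For every test $1$-form $\alpha$,
\[
\EE(\alpha,\alpha)=\|\nabla\alpha-S\alpha\|^2
+\int_M\langle R(S)\alpha,\alpha\rangle\,d\mu .
\]
\end{lemme}

\begin{proof}
Since the $S_i$ are symmetric, the test $1$-form $\langle S\alpha,\alpha\rangle$
has divergence
$\langle(\dv S)\alpha,\alpha\rangle+2\langle S_i\alpha,\nabla_i\alpha\rangle$,
whose integral is zero. Expanding the square thus gives
\[
\|\nabla\alpha-S\alpha\|^2=\|\nabla\alpha\|^2
+\int_M\langle(\dv S+S_iS_i)\alpha,\alpha\rangle\,d\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BL}]
By Proposition \ref{P:riccati}, we may take $R=R(S)$. Fix $t>0$ and let
$u=\int_0^t\BP_sf\,ds$. Then $Lu=\BP_tf-f$, so $u\in\DD_L$. By (a) and (b), the
forms $du$ and $L^Wdu=dLu$ are smooth and square integrable. Lemmas
\ref{L:square} and \ref{L:cutoff} give
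\[
\int_M\langle R\,du,du\rangle\,d\mu\leq-(du,dLu)=\|Lu\|^2 .
\]
Since $\BP_tf=f+Lu$, it follows that
\begin{align*}
\|f\|^2-\|\BP_tf\|^2&=2(df,du)-\|Lu\|^2\\
&\leq\int_M\big(2\langle df,du\rangle-\langle R\,du,du\rangle\big)\,d\mu
\leq\int_M\langle R^{-1}df,df\rangle\,d\mu ,
\end{align*}
the last step being $|R^{1/2}du-R^{-1/2}df|^2\geq0$.

Let $t\to\infty$. By (c), $\BP_tf$ tends to the projection $c$ of $f$ on $\ker L$.
By (b), $dc=0$, so $c$ is a constant, and $c^2=(f,c)=c\,\mu(f)$. Hence
$c^2\leq\mu(f)^2$, and
$\Var_\mu(f)\leq\|f\|^2-c^2=\lim_{t\to\infty}\big(\|f\|^2-\|\BP_tf\|^2\big)$.
\end{proof}

Recall that the spectral gap $\lambda_1(-L,\mu)$ is the largest $\lambda$ such
that $\lambda\Var_\mu(f)\leq\|df\|^2$ for all test functions $f$. The following
is then immediate.

\begin{corol}[Poincar\'e inequality]\label{C:gap}
If $R_B\geq\rho\id$ for some twist $B$, or $R(S)\geq\rho\id$ for some $S$, with a
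constant $\rho>0$, then $\lambda_1(-L,\mu)\geq\rho$.
\end{corol}

Theorem \ref{T:BL} and Corollary \ref{C:gap} contain Theorems 7.2 and 7.3 and
Proposition 7.4 of \cite{Hug}. When $\BB=0$, we have $K=S$, and \eqref{E:MB} shows
that $R_B=B^*M_B(B^*)^{-1}$. So they also contain Theorems 6.3 and 6.5 and
Proposition 6.6 of that paper.

The assumption \eqref{E:hyp} does not follow from the positivity of $R_B$. For the
standard Gaussian measure on $\R^2$, let $B^*(x)$ be the rotation of angle
$|x|^2$. Then $S=0$ and $R_B=\id$, whereas $N_B=4|x|^2\id$ is unbounded.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example in the hyperbolic plane}\label{Section6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Corollary \ref{C:gap}, the field $S$ can be chosen directly, without looking
for a twist. Let $M$ be the hyperbolic plane, $r$ the distance to a point, and
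$V=r^2/2$ up to a normalizing constant. We identify forms with vectors, use the
polar frame $(\partial_r,\partial_\theta/\sinh r)$, and write $\tau=\tanh r$. Then
$\MM=\diag(0,\,r/\tau-1)$ is degenerate at every point. It is observed in
\cite[Section 8]{Hug} that scalar twists give no positive bound in this case, and
more general twists are suggested there. The bound below is not meant to be
sharp.

\begin{prop}
For this measure, $\lambda_1(-L,\mu)\geq27/196$.
\end{prop}

\begin{proof}
Let $\gamma=1/14$. With the smooth vector field
$Z=\gamma\nabla\ln\cosh r=\gamma\tau\,\partial_r$, define
\[
S(X)=X\otimes Z+Z\otimes X-2\langle X,Z\rangle\id .
\]
For $r>0$, we have $\nabla Z=\gamma\diag(1-\tau^2,1)$ and
\begin{gather*}
(\nabla_iS)(e_i)=2\nabla Z-2\tr(\nabla Z)\id=-2\gamma\diag(1,1-\tau^2),\\
S(\nabla V)=\diag(0,-2\gamma r\tau),\qquad S_iS_i=\gamma^2\tau^2\diag(1,5).
\end{gather*}
Therefore
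\[
R(S)=\diag\Big(2\gamma-\gamma^2\tau^2,\
2\gamma+\frac r\tau-1-2\gamma r\tau-(2\gamma+5\gamma^2)\tau^2\Big).
\]
The expansion $r=\sum_{k\geq0}\tau^{2k+1}/(2k+1)$ shows, term by term, that
$r/\tau-1\geq r\tau/3$ and $\tau^2\leq r\tau$. As $4\gamma+5\gamma^2<1/3$, the
second entry is at least $2\gamma$. So $R(S)\geq(2\gamma-\gamma^2)\id$ for $r>0$,
and at $r=0$ by continuity. Corollary \ref{C:gap} applies with
$\rho=2\gamma-\gamma^2=27/196$.
\end{proof}

\end{document}
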